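\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{latexsym}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\newenvironment{proof}{\noindent \emph{Proof.}\ }{\hfill
    $\Box$\vspace{1em}}
\newenvironment{proofcl}{\noindent \emph{Proof.}\ }{\hfill
    $\diamond$\vspace{1em}}

\title{Computing the proper leafage and recognizing proper $H$-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A representation of a graph by connected subgraphs of a host is proper
if none of these subgraphs contains another.  In 2020, Chaplick,
Golovach, Hartmann and Knop asked whether it is NP-hard to minimize
the number of leaves of a host tree, and for which graphs $H$ it is
NP-complete to decide whether some subdivision of $H$ is a host.  We
show that the first problem is NP-hard, indeed APX-hard, and can be
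approximated within a factor of two.  We show that the second is
NP-complete for every connected $H$ with at least two cycles, which is
every connected case not covered by the known polynomial algorithms.
\end{abstract}

\section{Introduction}

Graphs are finite throughout.  A \emph{representation} of a simple
graph $G$ on a graph $H$, the \emph{host}, assigns to each vertex $v$
of $G$ a non-empty set $M_v\subseteq V(H)$, its \emph{model}.  Each
model must induce a connected subgraph of $H$, and two vertices must
be adjacent exactly when their models meet.  The representation is
\emph{proper} if $M_u\nsubseteq M_v$ for all distinct $u,v$.  The
vertices of a host will be called \emph{nodes}.  A graph is
\emph{chordal} if it has no induced cycle of length four or more, and
it is \emph{split} if its vertices can be partitioned into a clique
and a stable set.  By a theorem of Gavril~\cite{Gav74}, the chordal
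graphs are the graphs that have a representation on a tree.

The \emph{leafage} of a chordal graph $G$ is the least number of
leaves of a tree on which $G$ has a representation.  The \emph{proper
leafage} $\ell^*(G)$ is defined in the same way with proper
representations.  Both were introduced in 1998 by Lin, McKee and
West~\cite{LMW98}, who gave bounds for them and proved that they agree
on claw-free chordal graphs.  Habib and Stacho~\cite{HS09} showed that
the leafage can be computed in polynomial time.  Chaplick, Golovach,
Hartmann and Knop~\cite{CGHK20} showed that computing $\ell^*$ is
fixed-parameter tractable with parameter $\ell^*$, and asked whether
it is NP-hard.  Our first result answers this question.

\begin{theorem}
\label{th:leafage}
Computing the proper leafage is NP-hard and APX-hard, even for
connected split graphs.  The proper leafage of a connected chordal
graph can be approximated within a factor of $2$ in polynomial time.
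\end{theorem}

One can also fix the shape of the host.  Let $H$ be a connected graph,
possibly with loops and parallel edges.  An \emph{$H$-graph} is a
graph that has a representation on some subdivision of
$H$~\cite{BHT92}, and a \emph{proper $H$-graph} is one that has a
proper such representation~\cite{CFGKZ21}.  Thus an edge yields the
proper interval graphs and a cycle yields the proper circular-arc
graphs.  Recognizing $H$-graphs is NP-complete when $H$ contains two
cycles~\cite{ACD23,CTVZ21}.  Much less was known for proper
$H$-graphs.  For fixed $H$, they can be recognized in polynomial time
when $H$ is a tree~\cite{CGHK20} and, by a preprint of
A\u{g}ao\u{g}lu \c{C}a\u{g}{\i}r{\i}c{\i} and Zeman~\cite{AZ22}, when
$H$ has exactly one cycle.  In~\cite{CGHK20} the problem is proved
NP-complete for one host, which consists of three parallel edges with
a pendant edge at each end, and the determination of all NP-complete
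cases is left as an open problem.  We prove:

\begin{theorem}
\label{th:cycles}
For every connected graph $H$ with at least two cycles, recognizing
proper $H$-graphs is NP-complete.
\end{theorem}

Together with the algorithms of~\cite{AZ22,CGHK20}, this classifies
all connected hosts: unless $\mathrm P=\mathrm{NP}$, proper $H$-graphs
can be recognized in polynomial time if and only if $H$ has at most
one cycle.

Our hardness proof for the proper leafage moves cliques within a
clique tree, as does the method by which L\'ev\^eque, Maffray and
Preissmann~\cite{LMP09} characterized the intersection graphs of paths
in a tree, or \emph{path graphs}.  They choose a simplicial vertex
whose separator is maximal, cut off the parts of a clique tree that
are attached by smaller separators, and study where these parts can be
put back.  In Section~\ref{sec:critical} we make a similar distinction
at every vertex.  The maximal separators around a vertex appear there
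in all clique trees, and only the smaller ones can move; this gives
the approximation.  In Section~\ref{sec:split} we show that deciding
where to move them is hard, with a gadget that contains one of the
forbidden subgraphs of~\cite{LMP09}.  Many of those forbidden subgraphs have
three pieces that compete for the two ends of a path.  In
Sections~\ref{sec:ends} and~\ref{sec:cycles} we create a similar
competition on two cycles of the host, and use the choice of the loser
to encode a truth assignment.

\section{Critical vertices in chordal graphs}
\label{sec:critical}

We write $N[u]$ for the set formed by a vertex $u$ and its neighbors,
and $N(C)$ for the set of vertices outside a set $C$ that have a
neighbor in $C$.  In any graph, an edge \emph{leaves} a set $Z$ if
exactly one of its ends is in $Z$.

In this section $G$ is a connected chordal graph that is not complete.
(Complete graphs have proper representations on a path.)  A
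\emph{clique tree} of $G$ is a tree $T$ on the maximal cliques of $G$
in which the cliques containing any given vertex $u$ form a subtree
$T^u$.  The \emph{label} of an edge $QQ'$ of $T$ is the set $Q\cap
Q'$.  Since $G$ is connected, no label is empty.

Call a vertex $u$ \emph{trapped} in $T$ if some vertex belongs to the
labels of all the edges that leave $T^u$.  This includes the case
where no edge leaves $T^u$.  A \emph{cover} of $T$ is a set of maximal
cliques whose union contains every trapped vertex.  Note that a cover
contains every leaf $Q$ of $T$.  Indeed, $Q$ has a vertex that lies in
no other maximal clique, and this vertex is trapped because only one
edge leaves $\{Q\}$.

The next lemma recasts the compact representations of~\cite{CGHK20}.
We prove it in the form that we need.

\begin{lemma}
\label{lem:cover}
The proper leafage of $G$ is the least size of a cover of a clique
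tree of $G$.  Moreover, a proper representation on a tree with $p$
leaves can be turned in polynomial time into a clique tree with a
cover of size at most $p$, and conversely.
\end{lemma}

\begin{proof}
Consider a proper representation of $G$ on a tree $H$ with $p$ leaves.
The \emph{bag} of a node is the set of vertices whose models contain
it.  As long as two adjacent nodes have nested bags, contract the edge
between them and keep the larger bag.  It is well known that this ends
with a clique tree $T$.  Each maximal clique $Q$ comes from a subtree
$H_Q$ of $H$, and $M_v$ meets $H_Q$ if and only if $v\in Q$.  Let
$\mathcal C$ be the set of those $Q$ for which $H_Q$ contains a leaf
of $H$.  Then $|\mathcal C|\le p$, and we show that $\mathcal C$ is a
cover.

Suppose that a trapped vertex $u$ is in no member of $\mathcal C$.
Let $D$ be the union of the sets $V(H_Q)$ with $u\in Q$.  Then $D$
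induces a subtree of $H$, includes $M_u$ and contains no leaf of $H$.
So every node of $D$ lies on a path whose first and last edges are two
distinct edges leaving $D$.  The edges leaving $D$ correspond to the
edges of $T$ leaving $T^u$.  Let $v$ be a vertex common to their
labels; clearly $v\neq u$.  For each edge $e$ leaving $D$, the model
$M_v$ meets both components of $H\setminus e$, so it contains both
ends of $e$.  Hence $M_v\supseteq D\supseteq M_u$, a contradiction.

Conversely, let $\mathcal C$ be a cover of a clique tree $T$.  Form a
tree $T^+$ by attaching a new pendant node to each member of $\mathcal
C$.  The leaves of $T^+$ are exactly the new nodes.  They belong to no
$T^u$, so each $T^u$ is left by at least two edges of $T^+$.
Subdivide each edge of $T^+$ with $2n$ nodes, where $n=|V(G)|$.  The
model of $u$ consists of the subdivided $T^u$ and, on each edge
leaving $T^u$, of the first few subdivision nodes, at least one and at
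most $n$.  The vertices that enter a given edge from the same end in
this way advance by distinct amounts, and those with smaller subtrees
advance further.  Vertices with one and the same subtree are ranked in
some order on one edge leaving that subtree, and in the opposite order
on the others.  Vertices that enter an edge from the same end lie in a
common clique, so we have a representation of $G$ on a tree with
$|\mathcal C|$ leaves.

Let $u\neq v$.  If $T^u\nsubseteq T^v$, then $M_u\nsubseteq M_v$.  If
$T^u=T^v$, the same holds because of the opposite rankings.  Suppose
that $T^u$ is strictly included in $T^v$.  Then some edge of $T^+$
leaves both subtrees: a new pendant edge if $u$ lies in a member of
$\mathcal C$, and otherwise an edge leaving $T^u$ whose label misses
$v$, which exists because $u$ is not trapped.  On that edge $u$
advances further than $v$.  So the representation is proper.
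\end{proof}

Whether a vertex is trapped depends on the clique tree.  We now
isolate the part that does not.  For a vertex $u$, let $\mathcal N(u)$
be the family of the inclusionwise maximal sets among the sets $N(C)$,
where $C$ is a component of $G\setminus N[u]$.

\begin{lemma}
\label{lem:maximal}
In every clique tree $T$, the inclusionwise maximal labels of edges
leaving $T^u$ are the members of $\mathcal N(u)$.
\end{lemma}

\begin{proof}
A vertex $y$ is outside $N[u]$ if and only if $T^y$ is disjoint from
$T^u$.  So, for a component $C$ of $G\setminus N[u]$, all the subtrees
$T^y$ with $y\in C$ lie in one component $B$ of $T\setminus T^u$.  The
subtree of a vertex of $N(C)$ meets both $B$ and $T^u$.  Thus $N(C)$
is included in the label of the edge between $B$ and $T^u$.

Now let $QQ'$ be an edge with $u\in Q\setminus Q'$, and pick $y\in
Q'\setminus Q$.  Then $y$ lies in a component $C$ of $G\setminus
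N[u]$.  Every vertex of $Q\cap Q'$ is in $N[u]$ and is adjacent to
$y$, so $Q\cap Q'\subseteq N(C)$.  The two inclusions together prove
the lemma.
\end{proof}

Call $u$ \emph{critical} if some vertex belongs to all members of
$\mathcal N(u)$; again this includes the case $\mathcal
N(u)=\emptyset$.  For instance, the special simplicial vertices
of~\cite{LMP09} are critical, since $\mathcal N(u)$ has a single
member for them.  Critical vertices are also close in spirit to the
extreme points used in~\cite{LMW98} to bound the proper leafage.  Let
$\kappa(G)$ be the largest size of a stable set of critical vertices.

\begin{theorem}
\label{th:kappa}
Every connected chordal graph $G$ that is not complete satisfies
\[
\tfrac12\kappa(G)+1\ \le\ \ell^*(G)\ \le\ \kappa(G).
\]
A proper representation on a tree with at most $\kappa(G)$ leaves can
be found in polynomial time.
\end{theorem}

\begin{proof}
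In a chordal graph, the least number of cliques that cover the
vertices equals the largest size of a stable set, and such cliques can
be found in polynomial time~\cite{Gav72}.  Apply this to the subgraph
induced by the critical vertices, and extend the $\kappa(G)$ cliques
to maximal cliques of $G$.  By Lemma~\ref{lem:maximal}, a vertex that
is trapped in some clique tree is critical.  So these cliques form a
cover of any clique tree, and Lemma~\ref{lem:cover} gives the upper
bound and the algorithm.

For the lower bound, let $T$ be a clique tree with a cover $\mathcal
C$ of size $\ell^*(G)$.  Then $T$ has at most $\ell^*(G)$ leaves, and
so at most $\ell^*(G)-2$ nodes of degree three or more.  Let $u$ be a
critical vertex that lies in none of these nodes.  At most two edges
leave $T^u$.  If there are fewer than two, or if their labels are
nested, then $u$ is trapped, because labels are not empty.  Otherwise
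the two labels form $\mathcal N(u)$ by Lemma~\ref{lem:maximal}, and
again $u$ is trapped.  Thus $u$ lies in a member of $\mathcal C$.  So
$2\ell^*(G)-2$ cliques cover all critical vertices, and
$\kappa(G)\le 2\ell^*(G)-2$.
\end{proof}

The lower bound is attained for every value $k\ge2$ of the proper
leafage.  Take a rooted tree with $k$ leaves in which every other node
has two children.  Let the leaves be the vertices of a clique, and for
each of the $2k-2$ nodes other than the root add a vertex adjacent to
the leaves below that node.  The added vertices are critical and form
a stable set.  On the other hand the rooted tree is a clique tree, and
its $k$ leaves form a cover.

\section{Proper leafage of split graphs}
\label{sec:split}

Let $J$ be a simple graph with at least four vertices, let $\Delta$ be
its set of triangles, and let $\nu(J)$ be the largest number of
vertex-disjoint triangles in $J$.  For $a\in V(J)$, let $S_a$ consist
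of $a$ and the edges of $J$ incident with $a$.  For
$t=\{a,b,c\}\in\Delta$, let $S_t=S_a\cup S_b\cup S_c$.  We define a
connected split graph $G_J$.  It has a clique $K=V(J)\cup E(J)$, a
vertex $y_a$ with neighborhood $S_a$ for each $a\in V(J)$, and a
vertex $y_t$ with neighborhood $S_t$ for each $t\in\Delta$.  Its
maximal cliques are $K$ and the sets $Q_a=S_a\cup\{y_a\}$ and
$Q_t=S_t\cup\{y_t\}$.

For $t=\{a,b,c\}\in\Delta$ and any other vertex $z$ of $J$, the
vertices $y_a,y_b,y_c$, $ab,bc,ca$, $y_t,z$ induce in $G_J$ the graph
called $F_{11}(8)$ in~\cite{LMP09}.  As in that paper, each of the
three cliques $Q_a,Q_b,Q_c$ can be attached to either of two central
cliques, here $K$ and $Q_t$.

\begin{lemma}
\label{lem:triangles}
We have $\ell^*(G_J)=|V(J)|+|\Delta|-\nu(J)$.  From a proper
representation of $G_J$ on a tree with $p$ leaves, one can obtain in
polynomial time at least $|V(J)|+|\Delta|-p$ vertex-disjoint triangles
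of $J$.
\end{lemma}

\begin{proof}
Let $T$ be a clique tree of $G_J$, rooted at $K$.  The parent of any
other clique $Q$ includes $Q\cap K$.  The only inclusions among the
sets $S_a$ and $S_t$ are $S_a\subseteq S_t$ for $a\in t$.  So the
parent of $Q_t$ is $K$, and the parent of $Q_a$ is $K$ or some $Q_t$
with $a\in t$.  Conversely, every such choice of parents gives a
clique tree.

Say that a triangle $t=\{a,b,c\}$ is \emph{full} if $Q_a,Q_b,Q_c$ are
all children of $Q_t$.  Full triangles are vertex-disjoint, and any
family of vertex-disjoint triangles is full in some clique tree.  The
labels of the edges at $Q_t$ are $S_t$ and the sets $S_a$ that
correspond to its children.  Any two of $S_a,S_b,S_c$ share an edge of
$J$, while $S_a\cap S_b\cap S_c=\emptyset$.  Hence $y_t$ is trapped if
and only if $t$ is not full.  Each $y_a$ is trapped, as $Q_a$ is a
leaf.

It follows that a cover of $T$ contains every $Q_a$, and every $Q_t$
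for which $t$ is not full.  These cliques do form a cover, because the
$Q_a$'s already contain all of $K$.  So the least size of a cover of
$T$ is $|V(J)|+|\Delta|$ minus the number of full triangles.  Both
assertions now follow from Lemma~\ref{lem:cover}.
\end{proof}

\paragraph*{Proof of Theorem~\ref{th:leafage}}
The approximation is given by Theorem~\ref{th:kappa}.  It is
NP-complete to decide whether a graph can be partitioned into
triangles~\cite{GJ79}, so computing $\ell^*(G_J)$ is NP-hard by
Lemma~\ref{lem:triangles}.

Caprara and Rizzi~\cite{CR02} proved that finding a largest family of
vertex-disjoint triangles is APX-hard in graphs of maximum degree at
most four.  Let $J$ be such a graph.  We may assume that it has at
least four vertices and that each of them is in a triangle.  A vertex
is in at most six triangles, and the $3\nu(J)$ vertices of an optimal
family meet every triangle.  So $|\Delta|\le18\nu(J)$ and $|V(J)|\le
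54\nu(J)$, whence $\ell^*(G_J)\le72\nu(J)$.  By
Lemma~\ref{lem:triangles}, a proper representation with at most
$(1+\varepsilon)\ell^*(G_J)$ leaves yields at least
$\nu(J)-\varepsilon\ell^*(G_J)\ge(1-72\varepsilon)\nu(J)$
vertex-disjoint triangles.  Thus the proper leafage is APX-hard.
\hfill $\Box$

\section{Saturated vertices}
\label{sec:ends}

From now on $H$ is a fixed connected graph with at least two cycles.
Subdividing $H$ does not change the class of proper $H$-graphs, so we
assume that $H$ is simple.  Put $c=|E(H)|-|V(H)|+1\ge2$, let $l$ be
the number of leaves of $H$, and let
\[
d\ =\ 2+\sum_{h:\ \deg h\ge3}(\deg h-2)\ =\ 2c+l\ \ge\ 4.
\]
The two expressions agree because $\deg h-2$ sums to $2c-2$ over all
nodes $h$.  The number $d$ is the same for all subdivisions of $H$.

Let $H'$ be a subdivision of $H$, and let $Z$ be a non-empty set of
nodes that induces a connected subgraph of $H'$.  This subgraph has at
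least $|Z|-1$ edges, so the number of edges leaving $Z$ is at most
\begin{equation}
\label{eq:leave}
2+\sum_{h\in Z}(\deg h-2)\ \le\ d.
\end{equation}
If exactly $d$ edges leave $Z$, then $Z$ contains every node of degree
three or more.

The reductions of~\cite{CTVZ21} control a representation by including
in the input a subgraph that uses up all the branching of the host.
For proper representations an induced star is enough.  Call a vertex
\emph{saturated} if its neighborhood includes a stable set of size
$d$.  In the next two lemmas we fix a proper representation of a graph
$G$ on $H'$.  We say that a model \emph{contains} an edge if it
contains both of its ends.

\begin{lemma}
\label{lem:ends}
Let $w$ be a saturated vertex, and let $A$ be a stable set of $d$
neighbors of $w$.  Then:
\begin{enumerate}
\item[(i)] $M_w$ contains every node of degree three or more;
\item[(ii)] exactly $d$ edges leave $M_w$, and they can be named $e_a$
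($a\in A$) so that $M_a$ contains $e_a$;
\item[(iii)] for every neighbor $y\notin A$ of $w$, the model $M_y$
contains $e_a$ for some $a\in A$ adjacent to $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
The model of a neighbor of $w$ is connected, meets $M_w$ and is not
included in $M_w$.  So it contains an edge leaving $M_w$.  The models
of the members of $A$ are disjoint, so they provide $d$ distinct such
edges.  By~(\ref{eq:leave}) there are no others, and (i) and (ii)
follow.  If $M_y$ contains $e_a$, then it meets $M_a$, which gives
(iii).
\end{proof}

\begin{lemma}
\label{lem:middle}
Let $Y$ be a clique of size three, and suppose that some saturated
vertex $v\notin Y$ has no neighbor in $Y$.  Then the vertices of $Y$
can be named $p,q,r$ so that
\[
M_p\cap M_r\ \subseteq\ M_q\ \subseteq\ M_p\cup M_r.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ends}, every node outside $M_v$ has degree at most
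two in $H'$.  Since $H'$ is connected, the components of $H'\setminus
M_v$ are paths.  The three models meet pairwise, so they are subpaths
of one of these paths.  None includes another, so their left ends and
their right ends come in the same order, say $p,q,r$.  As $M_p$ meets
$M_r$, both inclusions hold.
\end{proof}

We call $q$ the \emph{middle} of $Y$.

\section{Hosts with two cycles}
\label{sec:cycles}

We reduce from 3-SAT~\cite{GJ79}.  Let $\Phi$ be a formula in which
each clause has three literals, on three distinct variables, and each
variable appears in some clause.  An \emph{occurrence} is a pair
$o=(C,\lambda)$, where $\lambda$ is a literal of the clause $C$.  The
vertices of the graph $G_\Phi$ are as follows.
\begin{itemize}
\item A clique $X_1$, which consists of the occurrences and of one
vertex $s_x$ for each variable $x$.  We write $Y_C$ for the set of the
three occurrences in a clause $C$.
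\item A clique $X_2$, which is the union of the disjoint triples
$Y_x=\{z_x,x,\overline x\}$, one for each variable $x$.
\item A clique $K$, which consists of two vertices $v_o,w_o$ for each
occurrence $o$ and of one vertex $u_x$ for each variable $x$.
\item A stable set $A=\{a_1,\ldots,a_d\}$, and vertices $b_j$ for
$5\le j\le d$.
\end{itemize}
Every vertex of $A$ is adjacent to all of $K$.  For $i=1,2$, the
vertices $a_{2i-1}$ and $a_{2i}$ are adjacent to all of $X_i$.  Each
$b_j$ is adjacent to $a_j$ and to all the vertices $w_o$.  Finally,
for $i=1,2$, a vertex $k\in K$ is adjacent to all of $X_i$ except for
the set $I_i(k)$ given in the following table, where $o=(C,\lambda)$
and $x$ is the variable of $\lambda$ in the first two rows.
\[
\begin{array}{c|cc}
k & I_1(k) & I_2(k)\\ \hline
v_o & Y_C & Y_x\\
w_o & \{o\} & \{\lambda\}\\
u_x & \{s_x\} & \{x,\overline x\}
\end{array}
\]
There are no other edges.  Note that every vertex of $K$ is saturated.

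The neighborhood of $v_o$ is included in $N[w_o]$, and the question is
whether its model can nevertheless reach out of the model of $w_o$.
We will see that it can do so exactly when $o$ or $\lambda$ is placed
at one of the two ends of its triple.

\paragraph*{Proof of Theorem~\ref{th:cycles}}
The problem is in NP.  Indeed, by~(\ref{eq:leave}), in a
representation of a graph with $n$ vertices at most $dn$ edges leave a
model.  Any other edge between two subdivision nodes can be
contracted, so a subdivision with $O(n)$ nodes suffices.  Since
$G_\Phi$ can be built in polynomial time, it remains to prove the
following two claims.

\begin{claim}
If $G_\Phi$ is a proper $H$-graph, then $\Phi$ is satisfiable.
\end{claim}

\begin{proofcl}
Fix a proper representation of $G_\Phi$ on a subdivision of $H$.  For
each triple $Y_C$ or $Y_x$ there is a vertex $v_o$ with no neighbor in
it, so the triple has a middle by Lemma~\ref{lem:middle}.  The middle
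of $Y_x$ is not $z_x$.  Otherwise $M_{z_x}\subseteq M_x\cup
M_{\overline x}$, and $u_x$, which is adjacent to $z_x$, would be
adjacent to $x$ or $\overline x$.  So the middle of $Y_x$ is a
literal.  Declare this literal false and the opposite one true.

Let $C$ be a clause, and let $o=(C,\lambda)$ be the middle of $Y_C$.
Suppose that $\lambda$ is false, that is, $\lambda$ is the middle of
$Y_x$ for its variable $x$.  Apply Lemma~\ref{lem:ends} to $w=w_o$ and
$A$, and write $e_j$ for $e_{a_j}$.

Let $p,r$ be the two vertices of $Y_C\setminus\{o\}$.  They are
adjacent to $w$, and their neighbors in $A$ are $a_1$ and $a_2$.  So
each of $M_p,M_r$ contains $e_1$ or $e_2$.  They do not contain the
same one of these edges, for its end in $M_w$ would then lie in
$M_p\cap M_r\subseteq M_o$, whereas $o$ is not adjacent to $w$.  Hence
each of $e_1,e_2$ is contained in the model of a vertex of $Y_C$.  In
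the same way, each of $e_3,e_4$ is contained in the model of a vertex
of $Y_x$.  For $j\ge5$, the vertex $b_j$ is adjacent to $w$ and its
only neighbor in $A$ is $a_j$, so $M_{b_j}$ contains $e_j$.

Thus every edge leaving $M_w$ is contained in the model of a vertex
that is not adjacent to $v_o$.  So $M_{v_o}$ contains none of these
edges.  As it is connected and meets $M_w$, it is included in $M_w$, a
contradiction.  Therefore $\lambda$ is true, and $C$ is satisfied.
\end{proofcl}

\begin{claim}
If $\Phi$ is satisfiable, then $G_\Phi$ is a proper $H$-graph.
\end{claim}

\begin{proofcl}
Fix a satisfying assignment.  Order $X_1$ so that each $Y_C$ is
consecutive, with an occurrence of a true literal in its second
position.  Order $X_2$ so that each $Y_x$ is consecutive, with $z_x$
first, the false literal second and the true literal third.  Every set
$I_i(k)$ is now a non-empty interval of $X_i$.

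Let $F$ be a spanning tree of $H$, and let $O$ be the set of nodes of
$H$ that are not leaves of $H$.  Then $O$ induces a subtree of $F$.
The edges of $H$ outside this subtree are the $l$ pendant edges and
the $c$ edges not in $F$, and the latter have both ends in $O$.
Choose two edges $f_1,f_2$ not in $F$.  Subdivide the other $c-2$
edges not in $F$ and the pendant edges so that they carry
$2(c-2)+l=d-4$ paths $P_5,\ldots,P_d$ with the following properties.
Each $P_j$ has five nodes, numbered $0,\ldots,4$, only its node $0$ is
in $O$, and the paths are disjoint outside $O$.

The model of each vertex of $K$ includes $O$, and no other model meets
$O$.  On $P_j$, we give the nodes $1,2,3$ to $a_j$, the nodes $2,3,4$
to $b_j$, the nodes $1,2$ to each $w_o$, and the node $1$ to each
other vertex of $K$.

Let $i\in\{1,2\}$ and $m=|X_i|$.  Subdivide $f_i$ into a path whose
nodes are the integers from $-3m-3$ to $3m+3$; its two ends are in
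$O$.  On this path we give
\[
[-3(m+1-j),\ 3j]\ \textrm{ to the $j$-th vertex of $X_i$},
\]
\[
[-3m-2,\ -1]\ \textrm{ to }a_{2i-1},\qquad
[1,\ 3m+2]\ \textrm{ to }a_{2i}.
\]
Let $k\in K$, and let $I_i(k)$ run from the $s$-th to the $t$-th
vertex of $X_i$.  Put $\theta=1$ if $k$ is one of the vertices $v_o$,
and $\theta=2$ otherwise.  We give to $k$ the two \emph{arms}
\[
[-3m-3,\ -3(m+1-s)-\theta]\qquad\textrm{and}\qquad
[3t+\theta,\ 3m+3].
\]
The first arm meets the model of $a_{2i-1}$, and it meets the model of
the $j$-th vertex of $X_i$ if and only if $j<s$.  The second meets the
model of $a_{2i}$, and it meets the model of the $j$-th vertex if and
only if $j>t$.  It follows that we have a representation of $G_\Phi$.
We check that it is proper.

Two intersecting models of vertices outside $K$ are intervals of one
of the paths above, and by inspection neither includes the other.  The
model of a vertex outside $K$ misses $O$, and it contains one of the
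nodes $-1,0,1$ of some $f_i$ or the node $3$ of some $P_j$.  These
nodes are in no model of a vertex of $K$.  So it remains to compare
two distinct vertices $k,k'$ of $K$.

Suppose that $\{k,k'\}$ is not of the form $\{v_o,w_o\}$.  Then
$I_i(k)\cap I_i(k')=\emptyset$ for some $i$; here we use that the
three literals of a clause have distinct variables.  So each of $k,k'$
has a neighbor in $X_i$ that the other does not have, and neither
model includes the other.

Finally let $o=(C,\lambda)$, and let $x$ be the variable of $\lambda$.
The vertex $w_o$ has neighbors in $Y_C$ and $v_o$ has none, so
$M_{w_o}\nsubseteq M_{v_o}$.  If $o$ is first or last in $Y_C$, then
$I_1(v_o)$ and $I_1(w_o)$ have a common first or last vertex.
Otherwise $\lambda$ is true, so it is last in $Y_x$, and $I_2(v_o)$
and $I_2(w_o)$ have a common last vertex.  In both cases, by the
choice of $\theta$, one arm of $v_o$ is longer by one node than the
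corresponding arm of $w_o$, and that node is not in $M_{w_o}$.  So
$M_{v_o}\nsubseteq M_{w_o}$.
\end{proofcl}

The two claims prove Theorem~\ref{th:cycles}.  \hfill $\Box$

\section{Recognition and approximation algorithms}

The construction in the last claim gives a representation of $G_\Phi$
for any truth assignment and any choice of the second occurrence in
each clause; satisfiability is used only to make it proper.  So
Theorem~\ref{th:cycles} remains true when the input graph is known to
be an $H$-graph and comes with a representation on a subdivision of
$H$.  In this respect it differs from the hardness results
of~\cite{ACD23,CTVZ21}, where the difficulty is to find any
representation at all.

For the proper leafage, Theorem~\ref{th:leafage} excludes a polynomial
time approximation scheme unless $\mathrm P=\mathrm{NP}$, but we have
not determined the best possible ratio.  The example after
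Theorem~\ref{th:kappa} shows that the number $\kappa(G)$ alone gives
no ratio below $2$.  Also, the graph $G_J$ of Section~\ref{sec:split}
contains $F_{11}(8)$ as soon as $J$ has a triangle, and so it is not a
path graph.  We leave open whether the proper leafage of a path graph
can be computed in polynomial time.

\end{document}
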